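# Unfoldings of Bott–Samelson varieties and monotonicity in the Cartan matrix. Application to Schubert calculus

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, $W$ its Weyl group, and $X$ the flag variety of the corresponding Kac–Moody group. The equivariant cohomology of $X$ has a Schubert basis $\{\xi^w\}_{w\in W}$, studied by Kostant and Kumar [KK] and by Arabia [A]. Its structure constants, defined by
$$\xi^u\xi^v=\sum_{w}p_{u,v}^w\,\xi^w ,$$
lie in $R=\mathbb Z[\alpha_i]_{i\in I}$. Graham [G] proved that they lie in the set $R_+$ of polynomials with nonnegative coefficients.

Willems [W], extending a formula of Duan [D], computes $p_{u,v}^w$ on a Bott–Samelson variety as an explicit polynomial in the simple roots and the entries of $A$. This polynomial has terms of both signs. Berenstein and Richmond [BR] gave a formula of this kind for all Coxeter groups, and proved its positivity combinatorially when $a_{ij}a_{ji}\ge4$ for all $i\ne j$. They also conjectured that, for a reduced word, replacing $A$ by $(1+t)A-2t\,\mathrm{Id}$ in the formula gives a polynomial in $t$ with nonnegative coefficients. In type A there are now positive formulas due to Spink and Tewari [ST] and to Lam [La], and a counting rule in #P due to Hodges and Yin [HY].

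We study how Schubert calculus changes when $A$ changes. Fix a word in $I$ and elements $u_1,\dots,u_m$ of $W$. Let $F(B)\in R$ be Willems's formula for the product $\xi^{u_1}\cdots\xi^{u_m}$, with the Cartan numbers read from a matrix $B$ and the subwords still those determined by $W$. Call a matrix $M$ with nonnegative integer entries an *increment* of $A$ if $A-M$ is a generalized Cartan matrix. We prove (Theorem 5.1) that for all increments $M_1,\dots,M_k$,
$$\sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\;F\Big(A-\sum_{s\in S}M_s\Big)\ \in\ R_+ .$$
No symmetrizability is assumed, and the increments may change the Weyl group or add edges to the Dynkin diagram.

The case $k=0$ is Graham's theorem. The case $k=1$ compares different Lie types: adding or strengthening edges can only increase the structure constants, monomial by monomial (Corollary 5.3). Taking all $k$ shows that Willems's polynomial has no negative term once it is expanded around $A$ in binomial coefficients (Corollary 5.4).

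Chapters 1 and 2 fix notation and state the results we use. Chapter 3 introduces partial unfoldings of a Cartan matrix and attaches polynomials to them. Chapter 4 proves that these polynomials are Schubert positive (Theorem 4.2). Chapter 5 deduces the main theorem by an induction over all partial unfoldings, and gives examples.

Folding of Dynkin diagrams is classical (see [Lu]), and infinite unfoldings were used for cluster algebras by Huang and Li [HL]. The new ingredient is a single unfolding that contains unfoldings of all $2^k$ matrices above.

Two questions are not settled here. We do not obtain a counting rule for $p_{u,v}^w$ outside type A. We also prove the conjecture of Berenstein and Richmond only in a weaker form, with $\binom tk$ in place of $t^k$. In the generality of our theorem, the form with $t^k$ is false (Example 5.7).

## 1. Preliminaries and notation

### 1.1. Kac–Moody algebras and flag varieties

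Our reference is [Ku]. The algebra $\mathfrak g(A)$ is generated by $\mathfrak h$ and the $e_i,f_i$, subject to the usual relations, Serre relations included. We have $\alpha_j(h_i)=a_{ij}$ and $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$. Let $G$ be the associated group, and $X_w\subset X$ the Schubert variety of dimension $l(w)$.

The maximal torus of $G$ acts on $X$ through the torus $T$ with character lattice $\bigoplus\mathbb Z\alpha_i$. We use $T$-equivariant cohomology with complex coefficients. The Schubert classes are characterized by $\int_{X_y}\xi^w=\delta_{y,w}$.

We need the following facts ([Ku], Chapters 6, 7 and 11). Let $V$ be an integrable highest weight module, with highest weight $\lambda$ and highest weight vector $v$. Then $G$ acts on $V$, and the map $X\to\mathbb P(V)$ given by the orbit of $[v]$ is a morphism on each Schubert variety. It identifies this orbit with $G/P$, where $P$ is the parabolic subgroup attached to $\{i:\lambda(h_i)=0\}$. If $z$ is minimal in its coset $zW_P$, then $\xi^z$ is the pullback of the corresponding Schubert class of $G/P$.

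### 1.2. Graham's theorem

**Theorem 1.1** ([G], Theorem 3.2). *Let $T\ltimes U$ be a connected solvable algebraic group with unipotent radical $U$, acting on a variety $Z$. Let $Y\subset Z$ be a $T$-stable subvariety. Then, in $T$-equivariant homology, $[Y]=\sum_r f_r[Z_r]$, where the $Z_r$ are $T\ltimes U$-stable subvarieties and each $f_r$ is a polynomial with nonnegative integer coefficients in the weights of $T$ on $\operatorname{Lie}U$.*

## 2. Bott towers and Bott–Samelson varieties

### 2.1. The algebras $\mathcal A(B)$

Fix a word $\mathbf i=(i_1,\dots,i_N)$ in $I$, with $N\ge1$, not necessarily reduced. For an integer matrix $B=(b_{ij})_{i,j\in I}$, let $\mathcal A(B)$ be the quotient of $R[x_1,\dots,x_N]$ by the relations
$$x_l^2=x_l\Big(\alpha_{i_l}-\sum_{n<l}b_{i_ni_l}\,x_n\Big),\qquad 1\le l\le N. \tag{1}$$
These are the relations in the equivariant cohomology of a Bott tower.

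Every algebra with triangular relations of this shape is free on the squarefree monomials $x^\epsilon$, $\epsilon\in\{0,1\}^N$ ([W], Section 5.1). For a polynomial $P$, let $T_B(P)\in R$ be the coefficient of $x_1\cdots x_N$ in its image in $\mathcal A(B)$. It is a polynomial function of the entries of $B$. If $P$ is a combination of squarefree monomials, it does not depend on $B$.

For $u\in W$, put
$$P_u=\sum x_{l_1}\cdots x_{l_r},$$
summed over all $l_1<\dots<l_r$ such that $(i_{l_1},\dots,i_{l_r})$ is a reduced word of $u$. The polynomials attached to two different elements have no monomial in common.

### 2.2. Schubert classes on Bott–Samelson varieties

Let $\Gamma$ be the Bott–Samelson variety of $\mathbf i$, and $g:\Gamma\to X$ the multiplication map. The image of $g$ is a Schubert variety. The fixed points of $\Gamma$ are indexed by $\epsilon\in\{0,1\}^N$, and $g(\epsilon)=s_{i_1}^{\epsilon_1}\cdots s_{i_N}^{\epsilon_N}$.

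**Theorem 2.1** ([W], Chapters 3 and 5).

1. *$H_T^*(\Gamma)=\mathcal A(A)\otimes\mathbb C$, and restriction to the fixed points is injective.*
2. *The value of $x_l$ at $\epsilon$ is $x_l(\epsilon)=\epsilon_l\,s_{i_1}^{\epsilon_1}\cdots s_{i_{l-1}}^{\epsilon_{l-1}}\alpha_{i_l}$.*
3. *$g^*\xi^u=P_u$.*
4. *If $\mathbf i$ is a reduced word of $w$, then $p_{u,v}^w=T_A(P_uP_v)$.*

Parts 2 and 3 give Billey's formula [B] for the values of $\xi^u$, in a form valid for words that are not reduced.

## 3. Unfoldings

### 3.1. Definitions

We allow generalized Cartan matrices $D=(d_{pq})_{p,q\in J}$ on a countable set $J$, provided each vertex has finitely many neighbours.

**Definition 3.1.** A *partial unfolding* of $A$ is such a matrix $D$, together with a map $\pi:J\to I$ called the colour, such that:

1. $d_{pq}=0$ if $p\neq q$ have the same colour;
2. $\sum_{\pi(p)=i}|d_{pq}|\le|a_{i,\pi(q)}|$ for all $q\in J$ and $i\ne\pi(q)$.

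It is an *unfolding* if equality always holds in 2.

An unfolding satisfies
$$\sum_{\pi(p)=i}d_{pq}=a_{i,\pi(q)}\qquad\text{for all } i\in I,\ q\in J. \tag{2}$$
We also write $\pi$ for the substitution $\alpha_p\mapsto\alpha_{\pi(p)}$.

**Example 3.2.** The matrix $A$ is an unfolding of itself, and a partial unfolding of $A-M$ for every increment $M$. Principal submatrices and direct sums of partial unfoldings are partial unfoldings.

Let $D$ be a finite partial unfolding of $A$. The *unfolded word* of $\mathbf i$ is obtained by replacing each letter $i_l$ by the list of all vertices of colour $i_l$. Its positions are the pairs $(l,p)$ with $\pi(p)=i_l$. The order within a list is irrelevant, since the corresponding reflections commute.

**Definition 3.3.** For $z$ in the Weyl group $W(D)$, form the polynomial $P_z$ of the unfolded word, in variables $x_{l,p}$, and substitute $x_{l,p}=x_l$. The result is denoted $P_z^D\in\mathbb Z[x_1,\dots,x_N]$. Polynomials of this form are called *admissible for $A$*.

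The polynomial $P_z^D$ depends only on the restriction of $D$ to the letters occurring in $z$. We have $P_u^A=P_u$ and $P_z^DP_{z'}^{D'}=P_{zz'}^{D\oplus D'}$. Hence every product $P_{u_1}\cdots P_{u_m}$ is admissible.

### 3.2. A simultaneous unfolding

Let $M_1,\dots,M_k$ be increments of $A$, with $k\ge0$. Put $[k]=\{1,\dots,k\}$ and, for $S\subseteq[k]$,
$$A_S=A-\sum_{s\in S}M_s .$$
An entry of $A_S$ vanishes exactly when it vanishes in $A$ and in every $A-M_s$ with $s\in S$. So $A_S$ is a generalized Cartan matrix, and each $M_s$ is an increment of $A_S$.

**Proposition 3.4.** *Let $D$ be a finite partial unfolding of $A$, on a set $J$. There are finite sets $J=J_0\subseteq J_1\subseteq\cdots$ with union $\hat J$, a coloured generalized Cartan matrix $\hat D$ on $\hat J$ extending $D$, and subsets $\sigma(p)\subseteq[k]$ for $p\in\hat J$, such that:*

1. *the neighbours of a vertex of $J_n$ lie in $J_{n+1}$;*
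2. *for every $S\subseteq[k]$, the restriction of $\hat D$ to $\hat J_S=\{p:\sigma(p)\subseteq S\}$ is an unfolding of $A_S$;*
3. *$J\subseteq\hat J_\emptyset$, with equality if $D$ is an unfolding of $A$.*

*Proof.* Give every vertex of colour $j$, for each colour $i\ne j$, the following *slots of colour $i$*: $|a_{ij}|$ slots with label $0$, and $(M_s)_{ij}$ slots with label $s$ for each $s\in[k]$. At a vertex $q\in J$, declare $\sum_{\pi(p)=i}|d_{pq}|$ of the slots of colour $i$ and label $0$ to be occupied, and put $\sigma(q)=\emptyset$.

Suppose $J_n$ has been constructed. For every free slot of a vertex $q\in J_n$, of colour $i$ and label $s$, create a vertex $p$ of colour $i$. Join it to $q$ by a simple edge, so that $\hat d_{pq}=\hat d_{qp}=-1$, and let it occupy that slot. Put $\sigma(p)=\sigma(q)$ if $s=0$, and $\sigma(p)=\sigma(q)\cup\{s\}$ otherwise.

The vertex $p$ has a slot of colour $\pi(q)$ with label $0$ or $s$. Indeed, put $M_0=0$. The entry $(i,\pi(q))$ of the generalized Cartan matrix $A-M_s$ is nonzero, hence so is the entry $(\pi(q),i)$. Let $q$ occupy such a slot of $p$. Adding all the new vertices to $J_n$ gives $J_{n+1}$.

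Properties 1 and 3 are clear. For 2, let $p\in\hat J_S$. If $p\notin J$, its parent lies in $\hat J_S$ and occupies a slot with label in $S\cup\{0\}$. A child of $p$ lies in $\hat J_S$ exactly when it occupies a slot with label in $S\cup\{0\}$. So the sum of $|\hat d_{rp}|$ over the $r\in\hat J_S$ of a colour $i\neq\pi(p)$ is the number of slots of $p$ with colour $i$ and label in $S\cup\{0\}$. This number is $|(A_S)_{i,\pi(p)}|$. ∎

## 4. Equivariant cohomology

Let $D$ be a finite partial unfolding of $A$. Proposition 3.4 with $k=0$ extends it to an unfolding $\hat D$ of $A$. Write $D_n$ for the restriction of $\hat D$ to $J_n$.

### 4.1. A representation of $\mathfrak g(A)$

Let $V_n$ be an irreducible highest weight module of $\mathfrak g(D_n)$, whose highest weight satisfies $\lambda(h_p)=1$ for $p\in J$ and $\lambda(h_p)=0$ otherwise. It is integrable.

In $V_{n+1}$, consider the subspace generated from the highest weight vector by the $f_p$ with $p\in J_n$. It is killed by the $e_p$ with $p\notin J_n$. It therefore has no singular vector for $\mathfrak g(D_n)$ off the highest weight line, and it is a copy of $V_n$. Let $V=\bigcup_n V_n$, with highest weight vector $v$.

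If $p\notin J_{n+1}$, then $e_p$ and $h_p$ vanish on $V_n$. By integrability, so does $f_p$. We can therefore define operators on $V$ by
$$E_i=\sum_{\pi(p)=i}e_p,\qquad F_i=\sum_{\pi(p)=i}f_p,\qquad H_i=\sum_{\pi(p)=i}h_p .$$
Choose an integral weight $\lambda'\in\mathfrak h^*$ with $\lambda'(h_i)=|J\cap\pi^{-1}(i)|$. Let $\mathfrak h$ act on the weight space $\lambda-\beta$ of $V$ by the weight $\lambda'-\pi(\beta)$.

**Lemma 4.1.** *These operators make $V$ an integrable $\mathfrak g(A)$-module, in which $v$ is a highest weight vector. The group $SL_2$ attached to $i$ maps $V_n$ into $V_{n+1}$. For every $m>n$, it acts on $V_n$ as the diagonal of the product of the groups $SL_2$ attached to the vertices of colour $i$ in $J_m$.*

*Proof.* By (2), $h_i$ acts as $H_i$. The operators $E_i$ and $F_i$ have weights $\alpha_i$ and $-\alpha_i$, and $[E_i,F_j]=\delta_{ij}H_i$.

Let $q$ have colour $j\ne i$. The operators $\operatorname{ad}e_p$ with $\pi(p)=i$ commute, and $(\operatorname{ad}e_p)^{1+|\hat d_{pq}|}e_q=0$. Since $\sum_{\pi(p)=i}|\hat d_{pq}|=|a_{ij}|$, it follows that $(\operatorname{ad}E_i)^{1+|a_{ij}|}e_q=0$. Summing over $q$ gives the Serre relations for the $E_i$. The same argument applies to the $F_i$.

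Finally, the copies of $\mathfrak{sl}_2$ of colour $i$ commute, each acts locally finitely, and those outside $J_{n+1}$ kill $V_n$. This gives integrability and the last two assertions. ∎

### 4.2. Positivity of admissible polynomials

**Theorem 4.2.** *Let $P$ be admissible for $A$. There are elements $G_y\in R_+$, almost all zero, such that*
$$P=\sum_{y\in W}G_y\,P_y\qquad\text{in }\mathcal A(A).$$
*In particular $T_A(P)\in R_+$.*

*Proof.* Write $P=P_z^D$ with $z\in W(D)$. We may assume $z\neq1$. Objects attached to the finite matrix $D_N$ will carry a tilde.

Let $X'=g(\Gamma)$. By Lemma 4.1, the orbit of $[v]$ defines a morphism $\phi:X'\to\mathbb P(V)$. Every point of $X'$ is represented by a product $g_1\cdots g_N$, with $g_l$ in the $SL_2$ attached to $i_l$. By Lemma 4.1 again, $\phi(X')$ is contained in the image $Z\subset\mathbb P(V_N)$ of the Bott–Samelson variety of the unfolded word for $D_N$.

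The variety $Z$ is a Schubert variety of $\tilde G/\tilde P$, where $\tilde P$ is attached to $J_N\setminus J$. The map $\phi:X'\to Z$ is equivariant for the homomorphism $T\to\tilde T$ given by $\pi$.

The element $z$ involves only letters of $J$, so it is minimal in its coset. Hence $\tilde\xi^z$ comes from $\tilde G/\tilde P$. Let $\eta\in H_T^*(Z)$ be the resulting class, restricted to $Z$ and to $T$.

*First we show that $g^*\phi^*\eta=P$.* Let $\tilde s_i$ be the product of the reflections $s_p$ with $p\in J_N$ of colour $i$. The fixed point $\epsilon$ is sent to $\tilde s_{i_1}^{\epsilon_1}\cdots\tilde s_{i_N}^{\epsilon_N}[v]$. By Theorem 2.1 for $D_N$, the value of $\tilde\xi^z$ there is the polynomial $P_z$ of the unfolded word, evaluated at
$$x_{l,p}=\epsilon_l\,\tilde s_{i_1}^{\epsilon_1}\cdots\tilde s_{i_{l-1}}^{\epsilon_{l-1}}\alpha_p .$$
Only vertices $p\in J$ occur in this polynomial.

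For $q\in J_n$ with $n<N$, the vector
$$\tilde s_i\alpha_q=\alpha_q-\sum_{\pi(p)=i}\hat d_{pq}\,\alpha_p$$
is supported on $J_{n+1}$, and (2) gives $\pi(\tilde s_i\alpha_q)=s_i\pi(\alpha_q)$. Applying this at most $N-1$ times, we find $\pi(x_{l,p})=x_l(\epsilon)$ for every $p\in J$ of colour $i_l$. So $g^*\phi^*\eta$ and $P$ agree at every fixed point, and they are equal.

*Next we expand $\phi^*\eta$.* On $X'$ we have $\phi^*\eta=\sum_yG_y\xi^y$, where $y$ runs over the elements with $X_y\subseteq X'$ and $G_y=\int_{X_y}\phi^*\eta$. Pulling back by $g$ gives $P=\sum_y G_yP_y$.

The class $\phi_*[X_y]$ is a nonnegative integer multiple of the class of the $T$-stable subvariety $Y=\phi(X_y)$ of $Z$. The positive nilpotent subalgebra of $\mathfrak g(D_N)$ acts on the finite-dimensional linear span of $Z$. Let $U$ be the unipotent group obtained by exponentiating its image. Then $T$ normalizes $U$, and its weights on $\operatorname{Lie}U$ are images under $\pi$ of positive roots. These weights lie in $R_+$.

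The $U$-orbits in $Z$ are the Schubert cells, so the $T\ltimes U$-stable subvarieties of $Z$ are its Schubert varieties. On each of them, $\eta$ has integral $0$ or $1$. Theorem 1.1 gives $\int_Y\eta\in R_+$, and hence $G_y\in R_+$.

The last assertion follows because $T_A(P_y)$ is $0$ or $1$. ∎

## 5. Equivariant Schubert calculus

### 5.1. Absolute monotonicity

**Theorem 5.1.** *Let $A$ be a generalized Cartan matrix and $M_1,\dots,M_k$ increments of $A$. Let $\mathbf i$ be any word, and let $P$ be admissible for $A$, for instance $P=P_{u_1}\cdots P_{u_m}$ with $u_1,\dots,u_m\in W$. Then*
$$\sum_{S\subseteq[k]}(-1)^{k-|S|}\,T_{A_S}(P)\in R_+ .$$

*Proof.* We use induction on $k$, for all $A$ and all admissible $P$ at once. The case $k=0$ is Theorem 4.2. Let $k\ge1$ and $P=P_z^D$.

Apply Proposition 3.4 to $A$, viewed as an unfolding of itself. We obtain sets $I=I_0\subseteq I_1\subseteq\cdots$ with union $\hat I$, a matrix $\hat A$, a colouring $\pi$ and labels $\sigma$, with $\hat I_\emptyset=I$. Let $C$ be the restriction of $\hat A$ to $I_N$, and let $\mathbf j$ be the unfolded word of $\mathbf i$ for $C$.

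Let $\mathcal C$ be the algebra of Section 2.1 for the matrix $C$ and the word $\mathbf j$. Distinct vertices of the same colour are not adjacent, so its relations are
$$x_{l,q}^2=x_{l,q}\Big(\alpha_q-\sum_{n<l}\ \sum_{p\in I_N,\ \pi(p)=i_n}\hat a_{pq}\,x_{n,p}\Big). \tag{3}$$

*Step 1: a positive expansion in $\mathcal C$.* Since $A$ is a principal submatrix of $C$, the matrix $D$ is also a partial unfolding of $C$, with all its colours in $I$. The positions of $\mathbf j$ whose letter lies in $I$ are the $(l,i_l)$. So the polynomial attached to $D$, $z$ and the word $\mathbf j$ is $P(x_{1,i_1},\dots,x_{N,i_N})$. Theorem 4.2, applied to $C$ and $\mathbf j$, gives
$$P(x_{1,i_1},\dots,x_{N,i_N})=\sum_{y\in W(C)}G_y\,Q_y\qquad\text{in }\mathcal C. \tag{4}$$
Here $Q_y$ is the polynomial of reduced subwords of $\mathbf j$ for $y$, and $G_y$ is a polynomial in the $\alpha_q$ with nonnegative integer coefficients. We discard the terms with $G_yQ_y=0$.

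*Step 2: the variables that occur.* Let $\Lambda$ be the set of positions $(l,q)$ with $q\in I_{N-l}$. If $(l,q)\in\Lambda$, $n<l$ and $\hat a_{pq}\neq0$, then $p\in I_{N-l+1}\subseteq I_{N-n}$. So the relation (3) for a position of $\Lambda$ involves only positions of $\Lambda$.

These variables and relations define an algebra $\mathcal C_\Lambda$, free on their squarefree monomials. It is therefore a subalgebra of $\mathcal C$. It contains the left side of (4). The $Q_y$ are sums of basis monomials and have no monomial in common, so it also contains every $Q_y$ occurring in (4).

*Step 3: specialization.* For $S\subseteq[k]$, consider the substitution
$$\alpha_q\mapsto\alpha_{\pi(q)},\qquad x_{l,q}\mapsto\begin{cases}x_l&\text{if }q\in\hat I_S,\\0&\text{otherwise.}\end{cases}$$
It defines a ring homomorphism $\rho_S:\mathcal C_\Lambda\to\mathcal A(A_S)$. To check this, let $(l,q)\in\Lambda$. If $q\notin\hat I_S$, both sides of (3) go to zero. If $q\in\hat I_S$, all neighbours of $q$ lie in $I_N$. Then (2), for the unfolding $\hat I_S$ of $A_S$, turns (3) into the relation (1) of $\mathcal A(A_S)$.

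Let $\sigma(y)$ be the union of the sets $\sigma(q)$ over the letters $q$ of $y$. All reduced words of $y$ use the same letters. Hence $\rho_S(Q_y)=P_y^C$ if $\sigma(y)\subseteq S$, and $\rho_S(Q_y)=0$ otherwise. Applying $\rho_S$ to (4), we obtain
$$T_{A_S}(P)=\sum_{y:\ \sigma(y)\subseteq S}\pi(G_y)\,T_{A_S}(P_y^C).$$
The coefficients $\pi(G_y)\in R_+$ do not depend on $S$.

*Step 4: conclusion.* Summing over $S$ with signs gives
$$\sum_{S\subseteq[k]}(-1)^{k-|S|}T_{A_S}(P)=\sum_y\pi(G_y)\sum_{\sigma(y)\subseteq S\subseteq[k]}(-1)^{k-|S|}T_{A_S}(P_y^C).$$

If $\sigma(y)=\emptyset$, all letters of $y$ lie in $I$. Then $P_y^C=P_y$ is a sum of squarefree monomials, and $T_{A_S}(P_y)$ does not depend on $S$. The inner sum vanishes because $k\geq1$.

If $\sigma(y)\ne\emptyset$, all letters of $y$ lie in $I_N\cap\hat I_{\sigma(y)}$. This set carries a finite partial unfolding of $A_{\sigma(y)}$, so $P_y^C$ is admissible for $A_{\sigma(y)}$. The inner sum is the expression in the theorem for this matrix, this polynomial, and the $k-|\sigma(y)|<k$ remaining increments. It lies in $R_+$ by induction. ∎

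### 5.2. Comparison of Lie types

Let $A'$ be a generalized Cartan matrix on $I$ with $|a'_{ij}|\ge|a_{ij}|$ for all $i,j$. Objects attached to $A'$ carry a prime. The simple roots of $A$ and $A'$ are identified through their indices.

**Lemma 5.2.** *For $u\in W$ there is a finite set $L(u)\subset W'$ such that the reduced words of $u$ are exactly the reduced words of the elements of $L(u)$.*

*Proof.* Take a word $\mathbf i$ containing every word of length $l(u)$ as a subword. By Example 3.2, $P_u$ is admissible for $A'$. Theorem 4.2 gives $P_u=\sum_{y\in W'}G_yP'_y$ in $\mathcal A(A')$. Both sides are written in the basis of squarefree monomials, and comparing coefficients proves the lemma. ∎

**Corollary 5.3.** *For all $u,v,w\in W$ and every $w'\in L(w)$,*
$$\sum_{u'\in L(u),\ v'\in L(v)}{p'}_{u',v'}^{\,w'}\;-\;p_{u,v}^w\ \in\ R_+ .$$

*Proof.* Let $\mathbf i$ be a reduced word of $w'$, hence of $w$. By Lemma 5.2, $P_u=\sum_{u'\in L(u)}P'_{u'}$, and likewise for $v$. By Theorem 2.1, the difference equals $T_{A'}(P_uP_v)-T_A(P_uP_v)$. Apply Theorem 5.1 with the single increment $A-A'$. ∎

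The sum has a single term when $A$ and $A'$ have the same Coxeter matrix. It also has a single term when they have the same zero entries and $u,v$ are fully commutative. In these cases the structure constants themselves are monotone. For example, the Littlewood–Richardson coefficients of $SL_{n+1}$ are lower bounds for the constants with the same reduced words in every type whose diagram is a path on $n$ vertices.

### 5.3. Expansion in the Cartan numbers

Let $E$ be the set of ordered pairs $(i,j)$ with $i\ne j$ and $a_{ij}\ne0$.

**Corollary 5.4.** *Let $\mathbf i$ be a reduced word of $w$, and let $M=(m_{ij})$ be a matrix of indeterminates supported on $E$. For $u,v\in W$,*
$$T_{A-M}(P_uP_v)=\sum_{K\in\mathbb N^E}c_K\prod_{(i,j)\in E}\binom{m_{ij}}{k_{ij}},\qquad c_K\in R_+,\quad c_0=p_{u,v}^w .$$
*Likewise, for $A_t=(1+t)A-2t\,\mathrm{Id}$,*
$$T_{A_t}(P_uP_v)=\sum_{k\ge0}c_k\binom tk,\qquad c_k\in R_+ .$$

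*Proof.* By Newton's interpolation formula, $c_K$ is the iterated difference at $M=0$, taken $k_{ij}$ times in each variable $m_{ij}$. The elementary matrices indexed by $E$ are increments of $A$, so Theorem 5.1 applies. For the second formula, take all the increments equal to $2\,\mathrm{Id}-A$. ∎

**Example 5.5.** In rank two, put $a=|a_{21}|$ and $b=|a_{12}|$. Take $\mathbf i=(1,2,1)$, $u=s_1$ and $v=s_2s_1$ in type $A_2$. Then $P_uP_v=(x_1+x_3)x_2x_3$, and its coefficient on $x_1x_2x_3$ is $1+ab-2$. At $a=b=1$ this is the cancellation $1+1-2$ observed at the end of [W]. With $a=1+m_{21}$ and $b=1+m_{12}$, it becomes
$$m_{12}+m_{21}+m_{12}m_{21}.$$

**Example 5.6.** In type $A_3$, take $\mathbf i=(2,1,3,2)$, $u=s_1s_2$ and $v=s_3s_2$. Then $P_uP_v=x_2x_3x_4^2$ and, for $B$ with diagonal entries $2$,
$$T_B(P_uP_v)=b_{12}b_{21}+b_{23}b_{32}-b_{13}b_{32}b_{21}-2 .$$
In type $A_3$ this is $0$, which is the relation $\sigma_2\sigma_{11}=0$ on the Grassmannian of planes in $\mathbb C^4$. It equals $1$ in types $B_3$, $C_3$ and $\tilde A_2$.

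**Example 5.7.** Let $A$ be of type $A_1\times A_1$, and take $\mathbf i=(1,2,1,2)$ and $u=v=s_1s_2$. Then $P_u=(x_1+x_3)(x_2+x_4)$. For the matrix $B$ with $b_{12}=b_{21}=-t$, we find
$$T_B(P_u^2)=t^4-t^2=12\binom t2+36\binom t3+24\binom t4 .$$
So the differences in Theorem 5.1 cannot be replaced by derivatives.

The condition on increments cannot be dropped either. For the same $A$ and $\mathbf i=(1,2,1)$, the coefficient of $x_1x_2x_3$ in $P_{s_1}^3$ is $a(ab-1)$, in the notation of Example 5.5. It equals $-1$ at $(a,b)=(1,0)$.
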